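\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\tO}{\widetilde O}

\title{Indexing Finite-State Automata Almost as Fast as\\ the Best Order of Their States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burrows-Wheeler indices for nondeterministic finite automata (NFAs) sort the states so that a pattern search only has to follow a few intervals. Wheeler orders, co-lex orders, co-lex relations and coarsest forward-stable co-lex (CFS) orders are successive answers to the question of which order to use. In this paper, we prove that a single index competes with \emph{all} orders, whether or not they satisfy any co-lex axiom. The index is deterministic and self-adjusting. On an NFA with $m$ transitions, building it and answering any sequence of patterns takes $\tO(m+\OPT)$ total time, where $\OPT$ is, up to a constant, at most the number of intervals followed under the best order chosen in hindsight. Let $p$ be the CFS width under the best order of the alphabet. After an additive near-linear cost, the time per character is $\tO(p^2)$ on every NFA, and $\tO(p)$ on deterministic automata and on NFAs of bounded in-degree. The latter improves on the $\tO(p^2)$ bound of Cotumaccio and Prezza [SODA '21]. The index also goes beyond co-lex orders: on random pangenome graphs with a small constant density of substitutions we have $p=\Omega(m)$, yet a pattern $\alpha$ takes $\tO(|\alpha|+m^{\varepsilon})$ amortized time. For deterministic automata over a constant alphabet, we moreover give a static index with $O(m)$ construction time and $O(p)$ worst-case time per character.
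\end{abstract}

\section{Introduction}

Text indices based on the \emph{Burrows-Wheeler transform (BWT)}~\cite{BW,FM} are fast because, in a suitable order of the text positions, the occurrences of every pattern form an interval. Gagie et al.~\cite{GMS} showed that the states of \emph{Wheeler automata} can be ordered in the same way. Cotumaccio et al.~\cite{CP,CDPP} covered all nondeterministic finite automata (NFAs) by passing to partial \emph{co-lex orders}. If such an order has width $p$, then the states reached by a pattern form at most $p$ intervals, and their index processes a character in $O(p^2\log\log(p\sigma))$ time, where $\sigma$ is the alphabet size. Much of the later work has looked for better orders and for faster ways to compute them. Minimizing the width is NP-hard~\cite{GT}, but the maximum co-lex relation~\cite{Cot} and the \emph{coarsest forward-stable co-lex (CFS) order}~\cite{CFS} are at least as narrow as any co-lex order and can be computed in $O(m^2)$ time on an NFA with $n$ states and $m$ transitions. For input-consistent deterministic automata (DFAs), $O(m\log n)$ time suffices~\cite{ESA}. Becker et al.~\cite{Enc} encoded the CFS order in $O(n)$ words, as a step towards what they consider the main open question in the area: indexing arbitrary NFAs, such as pangenome graphs, in near-linear time.

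The cost of computing the order is only one of the obstacles to that goal. The search time is quadratic in $p$ even on DFAs, and we will see that $p$ itself is linear in $n$ on very simple pangenome graphs. Furthermore, the co-lex axioms are merely a sufficient condition for a search to involve few intervals, and an automaton may admit a far better order that violates them. We therefore study the indexing problem directly and ask whether one can match the best of all orders without knowing it. Let $T(\alpha)$ be the set of states in which some walk labeled $\alpha$ ends.

\begin{problem}\label{problem}
Given an NFA, build a data structure that receives a sequence of patterns online, one character at a time, and after each prefix $\alpha$ of a pattern returns $|T(\alpha)|$ and a pointer to a list of the states in $T(\alpha)$.
\end{problem}

\subparagraph{Contribution and Main Techniques.}
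An \emph{arrangement} is any ordering of the transitions in which those entering the same state are consecutive, as in the first column of a BWT matrix. When a search extends $\alpha$ by a character $a$, the transitions labeled $a$ that leave $T(\alpha)$ \emph{fire}. The \emph{interval cost} of an arrangement on a sequence of patterns is one plus the number of intervals of fired transitions, summed over all characters. For instance, a Wheeler order gives constant cost per character. Our benchmark $\OPT$ (Definition~\ref{def:cost}) is at most eight times the interval cost of the best arrangement for the given patterns. Our main result is the following.

\begin{theorem}\label{thm:main}
For every NFA there is a deterministic data structure for Problem~\ref{problem}, of $O(m\log m\log\sigma)$ words, such that building it and answering any sequence of patterns takes total time
\[
O\big((m\log^3 m+\OPT\cdot\log^4 m)\log\sigma\big).
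\]
The same bound holds for every block of consecutive patterns of the sequence, with $\OPT$ taken over that block alone.
\end{theorem}

This is a static optimality theorem in the sense of Sleator and Tarjan~\cite{ST}. Any way of sorting an automaton that yields few intervals now gives a time bound for one and the same index, even if the order is hard to compute. We first apply this to the CFS order. From now on, $p$ is the smallest width of the CFS order over \emph{all orders of the alphabet}, $\Delta$ is the largest number of equally labeled transitions entering a state, and $\tO$ hides factors polylogarithmic in $m$.

\begin{corollary}\label{cor:width}
For patterns of total length $L$, Problem~\ref{problem} can be solved in total time $\tO(m+p\min\{p,\Delta\}L)$ on NFAs and $\tO(m+pL)$ on DFAs, construction included.
\end{corollary}

The second application is out of reach for co-lex orders. It concerns the pangenome graph of a random DNA sequence in which each site has two alleles with probability $\rho$ (see Section~\ref{sec:layouts}).

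\begin{theorem}\label{thm:variation}
For every $\varepsilon>0$ and every sufficiently small constant $\rho>0$, the random variation graph with $N$ sites has the following properties with probability $1-O(1/N)$. (i)~$p=\Omega(N)$. (ii)~The data structure of Theorem~\ref{thm:main} answers every sequence of $q$ patterns of total length $L$ in total time $\tO(N+L+qN^{\varepsilon})$.
\end{theorem}

On DFAs, the bound of Corollary~\ref{cor:width} can also be obtained in the worst case, by a separate and simpler index.

\begin{theorem}\label{thm:dfa}
For every DFA, a static data structure for Problem~\ref{problem} can be built in $O(m)$ time and space. It processes each character in $O(p)$ worst-case time if $\sigma=O(1)$, and in $O(p\log\sigma+\log m)$ worst-case time in general.
\end{theorem}

To the best of our knowledge, these are the first search times linear in $p$. As $p\le n$, the lower bound of Equi et al.~\cite{EMT} for deterministic graphs excludes $O(p^{1-\varepsilon})$ time per character after polynomial preprocessing, assuming the Orthogonal Vectors Hypothesis.

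Our results have some limits. The structure of Theorem~\ref{thm:main} changes during searches, its bounds are amortized, and it does not output the CFS order. Unlike the index of~\cite{CP,CDPP}, our structures are not succinct. Finally, $\OPT$ ranges over the orders of the given automaton, and not over larger equivalent automata such as those built in~\cite{GCSA}.

The proof of Theorem~\ref{thm:main} has three ingredients.
(i)~We start from an arbitrary order and, after each character, move the active states to the front, keeping their relative order. We call this a \emph{promotion}. It is the update rule of Durbin's positional BWT~\cite{Durbin}. We prove that it is $O(\log^2 m)$-competitive with every fixed order (Section~\ref{sec:competitive}). The proof adapts the counting of irreducible LCP values by K\"arkk\"ainen et al.~\cite{KKP} and by Kempa and Kociumaka~\cite{KK}.
(ii)~Without the co-lex axioms, the transitions form an arbitrary map between two changing orders, and the endpoints of an interval say nothing about its image. We show that the intervals of a preimage can nevertheless be found in $O(\log^2m)$ amortized time each, by binary searches in a dynamic spanning forest. We call this structure a \emph{bridge} (Section~\ref{sec:bridges}). It never examines pairs of intervals, which is the source of the factor $p^2$ in~\cite{CP}.
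(iii)~We write a search step as a short sequence of preimages, by applying promotions also to the predecessors of each state and along a binary decomposition of the alphabet (Section~\ref{sec:ds}).
Section~\ref{sec:layouts} defines and bounds $\OPT$, and Section~\ref{sec:dfa} proves Theorem~\ref{thm:dfa}.

\section{Preliminaries}

We work in the word RAM model, logarithms are binary, and $[k]=\{1,\dots,k\}$.

\subparagraph{NFAs.}
An NFA is a tuple $\mathcal A=(Q,\delta,\Sigma,s)$ with states $Q$, transition function $\delta:Q\times\Sigma\to2^Q$, alphabet $\Sigma$ and initial state $s$. It is a DFA if $|\delta(u,a)|\le1$ for all $u,a$. As in~\cite{Enc}, every state is reachable from $s$, every character labels some transition, and the only transition entering $s$ is a loop whose label $\#$ is used nowhere else. Thus every state has an incoming transition and $n,\sigma\le m$. We identify $\Sigma$ with $[\sigma]$ and assume $\sigma\ge2$. We do not assume input-consistency, so the set $\lambda(v)$ of labels entering $v$ may have several elements.

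We write $\delta_a(T)=\bigcup_{u\in T}\delta(u,a)$ and $P(v,a)=\{u:v\in\delta(u,a)\}$. For the empty pattern $\alpha$ we have $T(\alpha)=Q$, and in general $T(\alpha a)=\delta_a(T(\alpha))$. Note that $T(\#\alpha)$ is the set of states reached from $s$ by $\alpha$, so Problem~\ref{problem} includes running the automaton on a string.

\subparagraph{Lists.}
A \emph{list} $\pi$ is a total order on a finite set. A \emph{cut pair} of a set $S$ in $\pi$ is a pair of consecutive elements of $\pi$ exactly one of which is in $S$. We denote the number of cut pairs by $\cut(\pi,S)$. Deleting elements from $\pi$ never increases this number.

\subparagraph{Co-lex orders.}
The following definition is from~\cite{CP}.

\begin{definition}[Co-lex order]
Fix a total order on $\Sigma$. A partial order $\le$ on $Q$ is a \emph{co-lex order} if, whenever $u<v$:
\begin{enumerate}
\item $\max\lambda(u)\le\min\lambda(v)$;
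\item $u'\le v'$ for all $a\in\Sigma$, $u'\in P(u,a)$ and $v'\in P(v,a)$.
\end{enumerate}
\end{definition}

The \emph{width} of $\le$ is the size of a largest antichain. By Dilworth's theorem, it equals the least number of chains that partition $Q$.

A partition of $Q$ is \emph{forward-stable} if $\delta_a(S)$ is a union of parts for every part $S$ and every $a$. The coarsest such partition can be computed in $O(m\log m)$ time~\cite{PT,Val}. Let $\mathcal A_{FS}$ be the quotient of $\mathcal A$ by this partition. By induction on $|\alpha|$, the set $T(\alpha)$ of $\mathcal A$ is the union of the parts in the set $T(\alpha)$ of $\mathcal A_{FS}$. In particular a DFA is its own quotient, since each of its states forms a set $T(\#\alpha)$. Also, $\Delta$ does not increase in the quotient: if a part $S$ has an $a$-transition to a part $S'$, then every state of $S'$ has an $a$-predecessor in $S$. The automaton $\mathcal A_{FS}$ has a maximum co-lex order, the \emph{CFS order}~\cite{CFS}. All we use about $p$ is that $\mathcal A_{FS}$ has a co-lex order of width $p$ for some order of $\Sigma$.

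\section{Layouts and Their Cost}\label{sec:layouts}

In this section we define $\OPT$ and bound it in several settings. The layouts below appear only in the analysis and are never computed.

Fix a constant $h\ge2$, on which the hidden constants may depend. All our applications work with $h=2$. We call $P(v,a)$ \emph{long} if it has more than $h$ elements, and \emph{short} otherwise. A sequence of patterns of total length $L$ consists of $L$ \emph{steps}, namely one pair $(T(\alpha),a)$ for each non-empty prefix $\alpha a$ of each pattern. A state $v$ is \emph{mixed} in the step $(T,a)$ if $P(v,a)$ has elements both inside and outside $T$.

\begin{definition}[Layouts and cost]\label{def:cost}
A \emph{layout} consists of a list $\pi$ on $Q$ and a list $\pi_{v,a}$ on each set $P(v,a)$. In a step $(T,a)$, the \emph{signature} of a mixed state $v$ is the bit string that marks the elements of $T$ in $\pi_{v,a}$. The signature of any other state is the single bit $1$ if it is in $\delta_a(T)$, and $0$ otherwise. If $r$ is the number of maximal runs of equal signatures along $\pi$, we let
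\[
\cost(T,a)=r+\sum_{v\,:\,P(v,a)\text{ long}}\cut(\pi_{v,a},T).
\]
For a sequence of patterns, $\OPT$ is the minimum over all layouts of the total cost of its steps.
\end{definition}

Every step costs at least $1$, so $L\le\OPT$. The next lemma relates the cost to intervals.

\begin{lemma}\label{lem:cost}
(i)~For every layout and every step $(T,a)$,
\[
\cut(\pi,\delta_a(T))<\cost(T,a)\le1+\cut(\pi,\delta_a(T))+3\sum_{v\in Q}\cut(\pi_{v,a},T).
\]
(ii)~$\OPT$ is at most eight times the interval cost of any arrangement.
\end{lemma}

\begin{proof}
(i)~The set $\delta_a(T)$ consists of the states whose signature is not $0$, which gives the first inequality. If two consecutive states have different signatures, then they form a cut pair of $\delta_a(T)$ or one of them is mixed. A mixed state has at most two neighbors and contributes at least $1$ to the sum. This gives the second inequality.

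(ii)~An arrangement orders the states, and it orders the $a$-transitions entering each state, so it defines a layout. Suppose that the fired transitions form $k$ intervals. As every state has an incoming transition, their targets form at most $k$ intervals of $\pi$. The lists $\pi_{v,a}$, for $v\in Q$, correspond to sublists of disjoint intervals of the arrangement, so they have at most $2k$ cut pairs in total. By~(i), the step costs at most $1+8k$.
\end{proof}

\subparagraph{Layouts from co-lex orders.}
The convexity statement in the next lemma is due to Cotumaccio and Prezza~\cite{CP}. We call $v\in T(\alpha)$ \emph{$\alpha$-ambiguous} if some walk of $|\alpha|$ transitions ending in $v$ is not labeled $\alpha$. Let $B(\alpha)$ be the set of these states.

\begin{lemma}\label{lem:convex}
Let $\le$ be a co-lex order of width $p$ of $\mathcal A$. For all $\alpha\in\Sigma^*$ and $a\in\Sigma$:
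(i)~if $u\le v\le w$ and $u,w\in T(\alpha)$, then $v\in T(\alpha)$;
(ii)~at most $2p$ states are mixed in the step $(T(\alpha),a)$;
(iii)~if $\mathcal A$ is a DFA, then $|B(\alpha)|\le2p$.
\end{lemma}

\begin{proof}
Let $u<v<w$ with $u,w\in T(\alpha a)$, and pick $u'\in P(u,a)\cap T(\alpha)$ and $w'\in P(w,a)\cap T(\alpha)$. The two axioms give
\begin{equation}\label{eq:between}
\lambda(v)=\{a\}\qquad\text{and}\qquad u'\le v'\le w'\ \text{ for every }v'\in P(v,a).
\end{equation}
Statement~(i) is trivial for the empty pattern. If it holds for $\alpha$, then \eqref{eq:between} yields $\emptyset\ne P(v,a)\subseteq T(\alpha)$. Hence $v\in T(\alpha a)$, which proves~(i) by induction, and moreover $v$ is not mixed. Now partition $Q$ into $p$ chains. Mixed states belong to $T(\alpha a)$, and in each chain only the first and the last state of $T(\alpha a)$ can be mixed. This proves~(ii).

In a DFA, both inequalities in \eqref{eq:between} are strict, because $u,v,w$ are distinct. By induction on $|\alpha|$, it follows that if $v$ lies strictly between two states of $T(\alpha)$, then all walks of $|\alpha|$ transitions ending in $v$ are labeled $\alpha$. So each chain contains at most two states of $B(\alpha)$.
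\end{proof}

For DFAs we sort a spanning tree, as Alanko et al.~\cite{ADPP} do for Wheeler DFAs. Give each state one incoming \emph{tree transition}, so that these transitions form a spanning tree rooted at $s$ together with the loop at $s$. Let $\tau(v)$ be the label of the left-infinite walk of tree transitions ending in $v$. These strings are distinct. The \emph{tree order} sorts the states by comparing the strings $\tau(v)$ from right to left, using an arbitrary order of $\Sigma$ with $\#$ first. The set $R(\alpha)=\{v:\tau(v)\text{ ends with }\alpha\}$ is an interval of the tree order, and
\begin{equation}\label{eq:tree}
T(\alpha)=R(\alpha)\cup B(\alpha).
\end{equation}

\begin{lemma}\label{lem:colexlayout}
If $\mathcal A$ has a co-lex order of width $p$, then it has a layout in which every step costs $O(p\min\{p,\Delta\})$. If in addition $\mathcal A$ is a DFA, it has a layout in which every step costs $O(p)$.
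\end{lemma}

\begin{proof}
Let $\pi$ be the concatenation of $p$ chains that partition $Q$. By Lemma~\ref{lem:convex}(i), $\cut(\pi,T(\alpha))\le2p$ for all $\alpha$. By Lemma~\ref{lem:cost}(i), it remains to bound $\sum_v\cut(\pi_{v,a},T(\alpha))$. Only the at most $2p$ mixed states contribute to this sum. If $\pi_{v,a}$ is the restriction of $\pi$ to $P(v,a)$, each contributes at most $\min\{2p,\Delta\}$.

For a DFA, let $\pi_{v,a}$ instead be the restriction of the tree order. By \eqref{eq:tree}, a mixed state $v$ contributes at most $2+2|P(v,a)\cap B(\alpha)|$. For fixed $a$, the sets $P(v,a)$ are disjoint by determinism. Hence the sum is at most $4p+2|B(\alpha)|\le8p$.
\end{proof}

\subparagraph{Variation graphs.}
Let $Z_1,\dots,Z_N$ be independent random subsets of $\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$. Each is a uniformly random pair with probability $\rho$, and a uniformly random singleton otherwise. Put $Z_i=\{\#\}$ for $i\le0$. The \emph{random variation graph} has a state $(i,c)$ for all $0\le i\le N$ and $c\in Z_i$, with $s=(0,\#)$. For $i\ge1$, it has a transition labeled $c$ from every state $(i-1,c')$ to every state $(i,c)$. It is a DFA with $m=\Theta(N)$ and $\Delta\le2$. The layout below follows the idea of Huang et al.~\cite{HPB} of treating a set of alleles as a single character.

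\begin{lemma}\label{lem:variation}
For every $\varepsilon>0$ there is $\rho_0>0$ such that, for every constant $\rho\in(0,\rho_0]$, the following holds with probability $1-O(1/N)$. We have $p=\Omega(N)$, and there is a layout in which the steps of every pattern $\alpha$ have total cost $O(|\alpha|+N^\varepsilon)$.
\end{lemma}

\begin{proof}
By a Chernoff bound, with probability $1-e^{-\Omega(N)}$ there are $\Omega(N)$ even indices $i$ with $Z_{i-1}=\{\mathtt A,\mathtt C\}$ and $Z_i=\{\mathtt G\}$. Suppose that two of them satisfy $(i,\mathtt G)<(j,\mathtt G)$ in a co-lex order. The second axiom gives $(i-1,\mathtt A)<(j-1,\mathtt C)$ and $(i-1,\mathtt C)<(j-1,\mathtt A)$, which contradicts the first axiom under every alphabet order. Hence $p=\Omega(N)$.

Let $k=\lceil6\log N\rceil\le7\log N$. Choose $\eta\in(0,1)$ with $(3e/\eta)^{7\eta}\le2^{\varepsilon/2}$, and let $\rho_0=4^{-1/\eta}$. We claim that with probability $1-O(1/N)$:
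\begin{enumerate}
\item[(a)] for all $0\le i<i'\le N$, there is $0\le j<k$ with $Z_{i-j}\cap Z_{i'-j}=\emptyset$;
\item[(b)] any $k$ consecutive sets $Z_i$ include at most $\eta k$ pairs.
\end{enumerate}
In~(a), if $i<k$ we can take $j=i$. Otherwise, reveal the sets from left to right. Given the earlier sets, $Z_{i'-j}$ meets $Z_{i-j}$ with probability at most $(1-\rho)/2+5\rho/6\le2/3$. So $i,i'$ violate~(a) with probability at most $(2/3)^k\le N^{-3}$. A given window violates~(b) with probability at most $2^k\rho^{\eta k}\le2^{-k}$. The claim follows by a union bound.

Sort the states $(i,c)$ lexicographically by the key $(c,Z_{i-1},Z_{i-2},\dots)$, and sort predecessors by their character. In the $\ell$-th step of a pattern, the signature of a state is determined by the first $\ell$ entries of its key, and states that agree on these entries are consecutive. The signature differs from $0$ only if $c$ is the current character and each of the next $\ell-1$ entries contains the corresponding earlier character of the pattern. Such a prefix of a key is determined by the positions of its pairs and by the second character of each pair. For $\ell\le k$, by~(b), the number of these prefixes is at most
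\[
\sum_{j\le\eta k}\binom kj3^j\le(3e/\eta)^{\eta k}\le N^{\varepsilon/2}.
\]
No predecessor set is long, so the step costs at most $1+2N^{\varepsilon/2}$. For $\ell>k$, by~(a), at most one state has a signature other than $0$, and the step costs at most $3$. The total is at most $3|\alpha|+2kN^{\varepsilon/2}$.
\end{proof}

\subparagraph{The role of predecessors.}
One may hope for a benchmark that counts only intervals of states. Let $\OPT_Q$ be the minimum, over all lists $\pi$ on $Q$, of the sum of $1+\cut(\pi,\delta_a(T))$ over the steps $(T,a)$. The Orthogonal Vectors Hypothesis (OVH) states that for no $\varepsilon>0$ can one decide in time $N^{2-\varepsilon}d^{O(1)}$ whether two sets $X,Y\subseteq\{0,1\}^d$ of size $N$ contain orthogonal vectors $x\in X$ and $y\in Y$.

\begin{observation}
Under OVH, Problem~\ref{problem} cannot be solved in total time $O((m+\OPT_Q)^{2-\varepsilon})$ for any $\varepsilon>0$.
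\end{observation}

\begin{proof}
We may assume that no vector is zero. For each $j\in[d]$, attach to $s$ a path of $d$ states, ending in a state $c_j$, that reads exactly the strings $y\in\{0,1\}^d$ with $y_j=1$. Add a state for each $x\in X$, with a transition labeled $\$$ from $c_j$ whenever $x_j=1$. Then $|T(\#y\$)|<N$ if and only if $y$ is orthogonal to some $x\in X$. Query the vectors of $Y$ until this happens for the first time. Except for the last one, each step produces either all of $X$ or at most $d$ states. Listing $X$ consecutively gives $m+\OPT_Q=O(Nd^2)$.
\end{proof}

\section{Promotions and Bridges}\label{sec:bridges}

\begin{definition}[Promotion]
\emph{Promoting} a set $S$ in a list moves the elements in $S$ in front of all the others, and keeps the relative order within both groups.
\end{definition}

For example, $S=\{2,3,5\}$ has four cut pairs in the list $1,2,3,4,5,6$, and promoting it gives $2,3,5,1,4,6$. The following theorem does not involve automata. We prove it in Section~\ref{sec:competitive}.

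\begin{theorem}\label{thm:promotion}
Let $\pi_0$ and $\pi$ be any two lists on a set of $N$ elements, and let $S_1,\dots,S_z$ be any sets. Let $\pi_t$ be obtained by promoting $S_t$ in $\pi_{t-1}$. Then
\[
\sum_{t=1}^z\cut(\pi_{t-1},S_t)\le N\log N+3\lceil\log N\rceil^2\sum_{t=1}^z\cut(\pi,S_t).
\]
\end{theorem}

All our lists have length $O(m)$. We store each in a balanced search tree with parent pointers, subtree sizes and linked leaves. It supports rank, selection, split and concatenation in $O(\log m)$ worst-case time. Suppose that we know the $K$ cut pairs of $S$, and whether the first element is in $S$. Then we can promote $S$, and obtain the length of the resulting prefix, in $O((K+1)\log m)$ time: we split at the cut pairs and concatenate the pieces in their new order. This changes $O(K)$ pairs of consecutive elements. The difficulty is to find the cut pairs.

\begin{definition}[Bridge]
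Let $U$ be a list, let $V$ be a family of disjoint lists whose elements are distinct from those of $U$, and let $f$ be a partial function from the elements of $V$ to $U$. A \emph{bridge from $U$ to $V$ along $f$} supports two operations.
\begin{itemize}
\item An \emph{update} records a change of one value of $f$, of one pair of consecutive elements, or of the first or last element of $U$.
\item A \emph{report} receives the length of a prefix $S$ of $U$ and returns all cut pairs of $f^{-1}(S)$ in the lists of $V$.
\end{itemize}
\end{definition}

We use two known deterministic data structures. Holm et al.~\cite{HDT} maintain a spanning forest of an initially empty graph on $M$ vertices under edge insertions, edge deletions and connectivity queries, in $O(\log^2M)$ amortized time per operation. Each operation changes $O(1)$ forest edges, and the space is $O(M\log M)$ if there are $O(M)$ edges. Top trees~\cite{AHLT} maintain a forest under links and cuts, and return the length or the $i$-th vertex of the path between two given vertices, in $O(\log M)$ time per operation.

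\begin{lemma}\label{lem:bridge}
A bridge on $M=O(m)$ elements can be built in $O(M\log^2m)$ time and stored in $O(M\log m)$ words. Any $z$ consecutive operations that return $K$ pairs in total take $O((M+z+K)\log^2m)$ time.
\end{lemma}

\begin{proof}
We maintain an undirected graph $G$ on the elements of $U$ and $V$ and two further vertices $\top$ and $\bot$. It has three kinds of edges:
\begin{enumerate}
\item[(a)] the edges of the path that starts at $\top$, traverses $U$ in order and ends at $\bot$;
\item[(b)] an edge $\{x,f(x)\}$ for each element $x$ of $V$, where $f(x)$ stands for $\bot$ if it is undefined;
\item[(c)] an edge between any two consecutive elements of a list of $V$.
\end{enumerate}
The graph has $O(M)$ edges, and an update changes $O(1)$ of them. We maintain a spanning forest of $G$ and keep a copy of it in top trees.

To answer a report, call $\top$ and the elements of $S$ and $f^{-1}(S)$ \emph{red}, and all other vertices \emph{blue}. The colors are not stored: one rank query in $U$ gives the color of any vertex. The edges with endpoints of different colors are the cut pairs we are looking for, together with exactly one edge of kind~(a), located at the end of the prefix. We delete that edge.

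Then, as long as $\top$ and $\bot$ are connected, we do the following. The forest path from $\top$ to $\bot$ starts red and ends blue. We run a binary search on it that keeps a red vertex as its left end and a blue vertex as its right end. In $O(\log^2m)$ time, this finds an edge with endpoints of different colors. We return this edge as a cut pair and delete it from $G$.

Every red vertex is connected to $\top$ by edges of kinds (a) and (b) between red vertices, and every blue vertex is connected to $\bot$ by such edges between blue vertices. None of these edges is deleted. So a cut pair that is still in $G$ connects $\top$ to $\bot$, and the loop ends only after all cut pairs have been returned. Finally, we reinsert the deleted edges.

Thus $z$ operations returning $K$ pairs require $O(z+K)$ insertions, deletions, connectivity queries and binary searches. After every $M$ of these, we rebuild the forest structures from scratch. Each such phase costs $O(M\log^2m)$ including the rebuilding, and the given operations meet $O(1+(z+K)/M)$ phases.
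\end{proof}

To \emph{cross} a bridge with a prefix $S$ means to run a report, promote $f^{-1}(S)$ in the lists of $V$, and update all bridges that involve these lists. A list without cut pairs is not changed by the promotion, so we do not visit it. If $V$ is a single list, we also compute the length of its prefix $f^{-1}(S)$.

\section{Data Structure}\label{sec:ds}

We now describe the data structure of Theorem~\ref{thm:main}. As in a wavelet tree~\cite{GGV}, we fix a binary tree of height $\lceil\log\sigma\rceil$ whose leaves are the characters. Its purpose is to let every list take part in only $O(1)$ bridges. A state may occur in several lists, and we treat its occurrences as distinct copies.

\begin{description}
\item[Store.] We store the following lists, each initially in arbitrary order.
\begin{itemize}
\item A \emph{main list} on $Q$.
\item For each non-root node $x$ of the tree, a list $\Out_x$ of the states having an outgoing transition whose label is a leaf of the subtree of $x$, and a list $\In_x$ of the states having such an incoming transition. For the root, both names denote the main list.
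\item A list on each long set $P(v,a)$.
\end{itemize}
For each character $a$ we define $h$ functions $f_{a,1},\dots,f_{a,h}:\In_a\to\Out_a$. If $P(v,a)$ is short, then $f_{a,1}(v),\dots,f_{a,h}(v)$ is a fixed enumeration of $P(v,a)$, with repetitions if needed. If $P(v,a)$ is long, then all $h$ values equal the current first state of its list. We store the following bridges.
\begin{itemize}
\item For each node $x$ with parent $y$, a bridge from $\Out_y$ to $\Out_x$ and a bridge from $\In_x$ to $\In_y$.
\item For each $a$, one bridge from $\Out_a$ to the family of all long lists $P(v,a)$.
\item For each $a$ and $j\in[h]$, a bridge from $\Out_a$ to $\In_a$ along $f_{a,j}$.
\end{itemize}
In the first two items, the function maps a copy of a state to the copy of the same state in the list where the bridge starts, and is undefined if there is none.

\item[Query.] We keep the invariant that the current set $T$ is a prefix of the main list, of known length. A new pattern sets this length to $n$. A character $a$ is processed as follows.
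\begin{enumerate}
\item Cross the bridges from the main list down to $\Out_a$.
\item Cross the bridge from $\Out_a$ to the long lists $P(v,a)$. For each list that changes, update $f_{a,1}(v),\dots,f_{a,h}(v)$.
\item Cross the $h$ bridges from $\Out_a$ to $\In_a$, one after the other. Now $\delta_a(T)$ is a prefix of $\In_a$. Find its length by binary search.
\item Starting with this prefix, cross the bridges from $\In_a$ up to the main list.
\end{enumerate}
\end{description}

\begin{lemma}\label{lem:correct}
After processing $a$, the marked prefix of the main list is $\delta_a(T)$.
\end{lemma}

\begin{proof}
Stage~1 makes $T\cap\Out_x$ a prefix of $\Out_x$ for each node $x$ on the path to $a$. Stages 2 and 3 use the prefix $T\cap\Out_a$. Stage~2 promotes $T$ in every long list $P(v,a)$. Afterwards, such a list meets $T$ if and only if its first state is in $T$. Hence, with $A_j=f_{a,j}^{-1}(T)$, we have $\delta_a(T)=A_1\cup\dots\cup A_h$.

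If $Y$ is a prefix of a list and we promote a set $A$, then $Y\cup A$ is a prefix of the new list. So after stage~3 the set $\delta_a(T)$ is a prefix of $\In_a$. Membership in it takes $h$ rank queries in $\Out_a$, so the binary search finds its length in $O(\log^2m)$ time. Finally, $\delta_a(T)\subseteq\In_x$ for each ancestor $x$ of $a$, and stage~4 promotes exactly this set in each of these lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemma~\ref{lem:correct}. The lists of one level of the tree have total length $O(m)$, and so do the long lists. Each list takes part in $O(1)$ bridges. Hence lists and bridges have $O(m\log\sigma)$ elements in total. By Lemma~\ref{lem:bridge}, they take $O(m\log m\log\sigma)$ words and are built in $O(m\log^2m\log\sigma)$ time.

Consider a block of consecutive patterns with steps $(T_1,a_1),\dots,(T_L,a_L)$. Let $K$ be the number of cut pairs reported during the block. Each step crosses $O(\log\sigma)$ bridges, and each reported pair causes $O(1)$ updates. By Lemma~\ref{lem:bridge}, the time spent on the block is
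\begin{equation}\label{eq:time}
O\big((m\log\sigma+L\log\sigma+K)\log^2m\big).
\end{equation}

To bound $K$, fix a layout that is optimal for the block, with lists $\pi$ and $\pi_{v,a}$. Let $c_t=\cost(T_t,a_t)$. Our lists change only by promotions, and the reported pairs are the cut pairs of the promoted sets. We can therefore apply Theorem~\ref{thm:promotion} to each list, starting from its order at the beginning of the block. We choose the fixed order for comparison as follows.

\emph{(1) The lists promoted in stages 1 and 4.} We compare with the restriction of $\pi$. By Lemma~\ref{lem:cost}(i), $\cut(\pi,\delta_{a_t}(T_t))\le c_t$. The value $\cut(\pi,T_t)$ is $0$ in the first step of a pattern and at most $c_{t-1}$ in any other step. Each step promotes one of these two sets in $O(\log\sigma)$ lists. So the comparison orders have $O(\OPT\log\sigma)$ cut pairs in total.

\emph{(2) The long lists.} We compare with $\pi_{v,a}$. By Definition~\ref{def:cost}, these orders have at most $\OPT$ cut pairs in total.

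\emph{(3) The lists $\In_a$.} They are promoted only in stage~3. Split $\In_a$ into groups. One group consists of the states $v$ for which $P(v,a)$ is long. The remaining states are grouped by the function $[h]\to[h]$ that sends $j$ to the position of $f_{a,j}(v)$ in $\pi_{v,a}$. There are at most $h^h+1$ groups, and they do not change over time. Within a group, the signature of a state in a step $(T_t,a)$ determines whether it belongs to $A_j=f_{a,j}^{-1}(T_t)$. We compare with the order that lists the groups one after the other, each sorted by $\pi$. Each group has at most $c_t$ runs of equal signatures, so each $A_j$ has at most $(h^h+1)c_t$ cut pairs. The total is $O(\OPT)$.

Summing Theorem~\ref{thm:promotion} over all lists gives $K=O((m\log m+\OPT\log^2m)\log\sigma)$. Since $L\le\OPT$, the theorem follows from \eqref{eq:time}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
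Compute $\mathcal A_{FS}$ and apply Theorem~\ref{thm:main} to it. By Lemma~\ref{lem:colexlayout}, $\OPT=O(p\min\{p,\Delta\}L)$ in general and $\OPT=O(pL)$ for a DFA. To return states of $\mathcal A$, attach to each element of the main list the states of its part. To return their number, maintain subtree sums of the part sizes in the search tree of the main list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
Lemma~\ref{lem:variation} gives $p=\Omega(N)$ and $\OPT=O(L+qN^\varepsilon)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{A Static Index for Deterministic Automata}\label{sec:dfa}

By \eqref{eq:tree} and Lemma~\ref{lem:convex}(iii), in a DFA the set $T(\alpha)$ consists of the interval $R(\alpha)$ of the tree order and of a set $X(\alpha)=T(\alpha)\setminus R(\alpha)$ of at most $2p$ states. This holds for every spanning tree, regardless of which alphabet order attains the width $p$. For Wheeler DFAs, Maso et al.~\cite{MPT} use a related description of $T(\alpha)$ based on infimum and supremum strings.

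\begin{proof}[Proof of Theorem~\ref{thm:dfa}]
We choose any spanning tree and compute the tree order with the algorithm of Ferragina et al.~\cite{XBW}, which sorts the nodes of a labeled tree by their upward paths in linear time. We radix sort the transitions by label, and then by the rank of their source, into an array $E$. The tree transitions appear in $E$ in the tree order of their targets, and we store how many of them each prefix of $E$ contains. For each position $i$, let $\mathit{prev}[i]$ and $\mathit{next}[i]$ be the nearest positions to its left and right with the same target, or $i$ itself if there is none. We preprocess $\mathit{prev}$ for constant-time range minima and $\mathit{next}$ for range maxima~\cite{BF}. All of this takes $O(m)$ time.

A query maintains the endpoints of $R(\alpha)$ and a list of $X(\alpha)$. Together they represent $T(\alpha)$ and give its size. On reading $a$, we find the interval $J=[l,r]$ of $E$ that holds the $a$-transitions leaving $R(\alpha)$. A transition labeled $b$ with source $u$ lies in $J$ exactly when $\tau(u)b$ ends with $\alpha a$. So $R(\alpha a)$ consists of the targets of the tree transitions in $J$, and the prefix counts give its endpoints.

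Let $v\in X(\alpha a)$. Either $v\in\delta_a(X(\alpha))$, or $v$ has an incoming transition in $J$ while its tree transition is outside $J$. In the second case, $v$ is the target of a position $i\in J$ with $\mathit{prev}[i]<l$ or $\mathit{next}[i]>r$. We list all such positions by Muthukrishnan's method~\cite{Mut}: find the minimum of $\mathit{prev}$ in the range, stop if it is at least $l$, and otherwise output its position and recurse on both sides. We treat $\mathit{next}$ symmetrically. This takes $O(1)$ time plus $O(1)$ time per listed position.

The target of a listed position has incoming transitions both inside and outside $J$, so it belongs to $B(\alpha a)$. Each target is listed at most twice, hence at most $4p$ positions are listed. We obtain $X(\alpha a)$ by taking these targets and $\delta_a(X(\alpha))$, and discarding the states of $R(\alpha a)$ and all duplicates. Duplicates are detected with a bit array that is cleared after the step.

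The time is $O(p)$, plus the time to find $J$ and to follow at most $2p$ transitions. If $\sigma=O(1)$, tables of size $O(n)$ support each of these operations in constant time. In general, binary search finds $J$ in $O(\log m)$ time and follows a transition in $O(\log\sigma)$ time.
\end{proof}

\section{Competitiveness of Promotions}\label{sec:competitive}

It remains to prove Theorem~\ref{thm:promotion}. Let $U$ be the set of $N$ elements, where we may assume $N\ge2$ and $S_t\subseteq U$. Put $w_t=\cut(\pi,S_t)$ and $W=\sum_tw_t$. A set $S_t\in\{\emptyset,U\}$ has no cut pairs and does not change the list, so we discard these sets. Now $w_t\ge1$ for all $t$, and hence $z\le W$.

An \emph{event} is a triple $(t,x,y)$ such that $(x,y)$ is a cut pair of $S_t$ in $\pi_{t-1}$. We have to count the events. Let $\mathcal C[i,j]$ be the partition of $U$ in which two elements are in the same class if none of $S_i,\dots,S_j$ separates them. For $j=i-1$, its only class is $U$.

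\begin{observation}\label{obs:classes}
(i)~Each class of $\mathcal C[i,j]$ is an interval of $\pi_j$, and is ordered in the same way by $\pi_j$ and by $\pi_{i-1}$. (ii)~$\mathcal C[i,j]$ has at most $1+w_i+\dots+w_j$ classes.
\end{observation}

\begin{proof}
(i)~Promoting $S$ turns an interval $C$ into the intervals $C\cap S$ and $C\setminus S$, and keeps the order inside both. The claim follows by induction on $j$. (ii)~Split $\pi$ at all cut pairs of $S_i,\dots,S_j$. Each resulting piece lies within one class.
\end{proof}

The next lemma bounds the events caused by elements that were kept apart before time $i$ and have behaved alike since then.

\begin{lemma}\label{lem:window}
Let $i\le j$, and let $\mathcal B$ be a partition of $U$ into intervals of $\pi_{i-1}$. Let $D$ be the number of classes of the common refinement $\mathcal D$ of $\mathcal B$ and $\mathcal C[i,j]$. Then there are at most $D\log D$ events $(t,x,y)$ with $i\le t\le j$ such that $x$ and $y$ are in different parts of $\mathcal B$ and in the same class of $\mathcal C[i,t-1]$.
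\end{lemma}

\begin{proof}
For a union $Y$ of classes of $\mathcal D$, let $d(Y)$ be the number of these classes. Fix $t$ and a class $C$ of $\mathcal C[i,t-1]$. Let $C_1=C\cap S_t$ and $C_0=C\setminus S_t$. Both are unions of classes of $\mathcal D$, and $d(C)=d(C_0)+d(C_1)$.

Call the non-empty intersections of $C$ with the parts of $\mathcal B$ \emph{blocks}. By Observation~\ref{obs:classes}(i), the blocks are intervals of $\pi_{t-1}$. So an event of the stated kind with $x,y\in C$ lies at the border between two blocks. Let $b\in\{0,1\}$. One of $x,y$ is in $C_b$, so the event lies at a border of a block that meets $C_b$. There are at most $d(C_b)$ such blocks, and each has at most two borders. Hence there are at most $2\min\{d(C_0),d(C_1)\}$ such events.

Let $\varphi(k)=k\log k$ with $\varphi(0)=0$. The binary entropy function $H$ is concave with $H(0)=H(1)=0$ and $H(1/2)=1$, so $H(\theta)\ge2\min\{\theta,1-\theta\}$. Therefore
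\[
2\min\{d(C_0),d(C_1)\}\le d(C)\,H\!\left(\frac{d(C_0)}{d(C)}\right)=\varphi(d(C))-\varphi(d(C_0))-\varphi(d(C_1)).
\]
The non-empty sets $C_0,C_1$ are exactly the classes of $\mathcal C[i,t]$. So the sum of the right-hand sides over all $C$ and $t$ telescopes to at most $\varphi(d(U))=D\log D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:promotion}]
Divide the times $1,\dots,z$ into $\lceil z/N\rceil\le1+W/N$ \emph{epochs} of at most $N$ consecutive times. We distinguish two kinds of events $(t,x,y)$.

(1)~No earlier set of the epoch of $t$ separates $x$ and $y$. Apply Lemma~\ref{lem:window} with $[i,j]$ the epoch and $\mathcal B$ the partition into singletons. There are at most $N\log N$ such events per epoch, and so at most $(N+W)\log N$ in total.

(2)~Otherwise, let $r<t$ be the last time at which $S_r$ separates $x$ and $y$. It lies in the epoch of $t$. Build a binary tree of height at most $\lceil\log N\rceil$ whose leaves are the times of the epoch, in order. Assign the event to the lowest common ancestor of $r$ and $t$. Suppose that this node spans the times $[g,j]$ and that its right child spans $[i,j]$, so that $g\le r<i\le t\le j$. Then $x$ and $y$ are in different classes of $\mathcal C[g,i-1]$ and, by the choice of $r$, in the same class of $\mathcal C[i,t-1]$.

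By Observation~\ref{obs:classes}(i), we can apply Lemma~\ref{lem:window} with $\mathcal B=\mathcal C[g,i-1]$. The common refinement is $\mathcal C[g,j]$. By Observation~\ref{obs:classes}(ii) and $w_g\ge1$, we have $D\le\min\{N,\,2(w_g+\dots+w_j)\}$. So the node is assigned at most $2(w_g+\dots+w_j)\log N$ events. Each time is spanned by at most $\lceil\log N\rceil$ internal nodes. Hence there are at most $2W\lceil\log N\rceil\log N$ events of the second kind over all epochs.

Adding the two bounds gives at most $N\log N+3W\lceil\log N\rceil^2$ events.
\end{proof}

\end{document}
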